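\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\size}[1]{\Vert #1\Vert}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Rosen's problem]{A solution of Rosen's continued fraction problem for every real number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11A55, 11J70, 11R06}
\keywords{Continued fractions, number fields, Rosen's problem, Pisot numbers, Ford circles, class number}

\begin{document}

\begin{abstract}
In 1977, Rosen asked for continued fractions (CFs) that represent every real number uniquely and that terminate exactly on the elements of a number field. Apart from $\Q$, the known solutions concern quadratic fields. We construct such a CF for every real number field $K$. It generalizes the nearest-integer CF by rounding to ratios of integers with small conjugates, and it terminates on $K$ in logarithmically many steps. We also construct a Gauss map with full branches whose finite expansions are exactly the non-negative elements of $K$. Its branches can be taken in $GL(2,\OO_K)$ if and only if $K$ has class number one, and in that case Rosen's problem has a solution whose partial quotients are algebraic integers. Lastly, we extend the first construction to non-real number fields.
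\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The regular continued fraction (CF) of a real number terminates precisely when the number is rational. Thus an algorithm that only locates numbers in intervals, subtracts and inverts is able to recognize the field $\Q$. Rosen \cite{Rosen77} asked whether other number fields can be recognized in the same way: is there a CF that represents each real number uniquely, and whose finite expansions are exactly the elements of the field? He gave such a CF for $\Q(\sqrt5)$, using the algorithms he had attached to the Hecke groups in \cite{Rosen54}. Bernat \cite{Bernat} found a second one for the same field, and Mas\'akov\'a, V\'avra and Veneziano \cite{MVV} proved the analogous result for four quadratic Perron bases. Further quadratic fields can be treated with Fuchsian groups, see Remark \ref{remark:comparison}. In degree three and higher, the CFs of the Hecke groups do not have the required property \cite{ArnouxSchmidt}, and we know of no field for which the problem had been solved.

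Here we solve the problem for every real number field. The difficulty is that the algorithm sees only the real value of its input, while termination depends on all of the Galois conjugates. We deal with this by building each step out of integers whose conjugates are small.

Let $K\subset\R$ be a number field of degree $d$, with ring of integers $\OO$ and discriminant $\Delta$. Let $\Sigma$ be the set of the $d-1$ embeddings $K\to\CC$ other than the inclusion. Set
\[
\size{\alpha}=\max_{\sigma\in\Sigma}|\sigma\alpha|,\qquad \PP=\{\alpha\in\OO:\size\alpha\le1\},\qquad \delta=2^{-d},
\]
where $\size\alpha=0$ if $K=\Q$. The set $\PP$ is discrete in $\R$, and contains the Pisot numbers that generate $K$. Order and absolute value always refer to the inclusion $K\subset \R$.

Given $x\in\R$, let $q$ be the least positive element of $\PP$ for which there is a $p\in\PP$ with
\begin{equation}\label{eq:round}
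-\delta\le qx-p<\delta,
\end{equation}
and round $x$ to $[x]=p/q$. We will see that $q$ exists and that $p$ is then unique. Starting from $x_0=x$, put $a_n=[x_n]$ and $x_{n+1}=1/(x_n-a_n)$, stopping if $x_n=a_n$. We call
\[
a_0+\cfrac1{a_1+\cfrac1{a_2+\cdots}}
\]
the \emph{Pisot CF} of $x$. To measure its length, define the \emph{weight} of $(r,s)\in\OO^2$ by
\[
h(r,s)=|s|\prod_{\sigma\in\Sigma}\max(|\sigma r|,|\sigma s|).
\]

The following theorem answers Rosen's question.

\begin{thm}\label{thm:main}
Let $K$ be a real number field. Every $x\in\R$ is the value of its Pisot CF, and this CF is finite if and only if $x\in K$. If $x=r/s$ with $r,s\in\OO$, there are at most $1+\log_2h(r,s)$ partial quotients. The rounding function is a step function, and its denominators $q$ lie in the finite set $\PP\cap[1,2^{d+1}|\Delta|]$.
\end{thm}

\begin{example}
For $K=\Q$ we have $\PP=\Z$ and $\delta=1/2$. Then $q=1$ for every $x$, and the Pisot CF is the nearest-integer CF.
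\end{example}

\begin{example}
Let $K=\Q(t)$ with $t=\sqrt[3]2$, so that $\delta=1/8$. An integer $\alpha$ lies in $\PP$ exactly when $|N(\alpha)|\le|\alpha|$. Looking at the elements of norm at most $3$, one finds that the two smallest positive elements of $\PP$ are $1$ and the fundamental unit $\theta=1+t+t^2$. The denominator $q=1$ does not work for $x=t$. On the other hand $\theta t\in\PP$, so $[t]=t$ and the expansion stops at once.
\end{example}

The partial quotients in Theorem \ref{thm:main} have a common denominator. In general, it cannot be removed:

\begin{example}
A finite CF with partial quotients in $\OO$ and numerators $\pm1$ is a ratio of two integers that generate the unit ideal. In $K=\Q(\sqrt{10})$ the ideal $(2,\sqrt{10})$ is not principal, so $\sqrt{10}/2$ has no such expansion.
\end{example}

Our second result shows that the class group is the only obstruction. It also gives uniqueness in a stronger form, with no restrictions on consecutive digits.

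A \emph{Gauss map over $K$} is specified by an unbounded sequence $0=c_0<c_1<\cdots$ in $K$, together with representations $c_i=p_i/q_i$ and $c_{i+1}=p_i'/q_i'$ by elements of $\OO$, where $q_i,q_i'>0$. The map is
\[
T(x)=\frac{p_i'-q_i'x}{q_ix-p_i}\qquad\text{for }c_i<x<c_{i+1},
\]
and it sends each of these intervals onto $(0,\infty)$. The \emph{digits} $i_0,i_1,\ldots$ of $x\ge0$ are defined by $T^nx\in[c_{i_n},c_{i_n+1})$, stopping if $T^nx=c_{i_n}$. We say that $T$ is of \emph{finite type} if the denominators $q_i,q_i'$ take finitely many values and the sizes $\size{p_i},\size{p_i'}$ are bounded. We say that $T$ is \emph{unimodular} if each $u_i=p_i'q_i-p_iq_i'$ is a unit. For $K=\Q$, taking $c_i=i$ and $q_i=q_i'=1$ gives the regular CF, with $a_n=i_n+1$ for $n\ge1$.

\begin{thm}\label{thm:gauss}
Every real number field $K$ has a Gauss map of finite type such that:
\begin{enumerate}
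\item the digits give a bijection from $[0,\infty)$ to the set of sequences of non-negative integers that are either infinite, or of the form $(i_0,\ldots,i_n)$ with $i_n\ne0$ when $n\ge1$,
\item a point $x\ge 0$ has finitely many digits if and only if $x\in K$.
\end{enumerate}
Such a map can be chosen unimodular if and only if $K$ has class number one.
\end{thm}

\begin{cor}\label{cor:integral}
Suppose $K$ has class number one, and let $T$ be the unimodular map constructed for Theorem \ref{thm:gauss}. For $x\in\R$, the digits of $x-\lfloor x\rfloor$ determine, one block at a time, an expansion
\begin{equation}\label{eq:integral}
x=\lfloor x\rfloor+\cfrac1{b_1-\cfrac1{b_2-\cfrac1{b_3-\cdots}}},\qquad b_n\in\OO,\quad b_n>0.
\end{equation}
Its convergents increase to $x$, and it is finite if and only if $x\in K$.
\end{cor}

These results concern finite expansions only. We do not claim an analog of Lagrange's theorem for numbers that are quadratic over $K$.

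\subsection{The rational case}
We first recall why the nearest-integer CF terminates on $\Q$, and indicate what has to change for other fields.

\begin{proof}[Sketch of the termination argument]
Place a Ford circle of diameter $1/s^2$ at the reduced fraction $x=r/s$. The step $x\mapsto1/(x-p)$ multiplies $|s|$ by $|x-p|\le1/2$, so it enlarges the circle by a factor of at least $4$. No circle has diameter greater than $1$, so the process must stop.

Over $K$, the role of $|s|$ is played by the weight $h(r,s)$, which is again at least $1$. The same step now multiplies the weight by $|x-p|$, and also by a factor for each $\sigma\in\Sigma$ that can be as large as $1+|\sigma p|$. One can make $|x-p|$ small with $p\in\OO$, but only at the cost of large conjugates. A step $x\mapsto q/(qx-p)$ has more freedom. Since the real size of $q$ does not enter the estimate, we can make $|qx-p|$ as small as we like while the conjugates of $p$ and $q$ stay in the unit disk.
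\end{proof}

\begin{remark}\label{remark:comparison}
Earlier work on finite expansions over number fields follows several lines:
\begin{enumerate}
\item For a CF attached to a discrete group, the points with finite expansions are cusps. Lukyanenko and Vandehey \cite{LV} prove this for proper and discrete Iwasawa CFs by following the growth of horoballs, and we have borrowed their phrasing in terms of Ford circles. For a non-uniform lattice in $SL(2,K)$ with real quadratic trace field $K$, every point of $K$ is a cusp. See Leutbecher \cite{Leutbecher} for $\Q(\sqrt5)$, McMullen \cite{McMullen} for the general case, and Panti \cite{Panti} for a proof by decreasing heights in the case of triangle groups.
\item In \cite{MVV}, the partial quotients are quadratic integers that dominate their conjugates, and this bounds the heights of the complete quotients. The use of small conjugates to confine an orbit is also familiar from expansions in Pisot bases \cite{Schmidt}.
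\item Capuano, Murru and Terracini \cite{CMT} study a $\mathfrak P$-adic version of the problem. Finite sets of denominators are used in that setting in \cite{CCMT}, and by Martin \cite{Martin} over imaginary quadratic fields. The device goes back to Hurwitz's proof that the class number is finite.
\item When $K\ne\Q$ has class number one, every element of $K$ has \emph{some} finite CF with partial quotients in $\OO$, by Vaserstein's theorem \cite{Vaserstein}; see Cooke \cite{Cooke}. This does not provide an algorithm on $\R$, but it is one of the ingredients of Theorem \ref{thm:gauss}.
\end{enumerate}
Our matrices are not required to generate a discrete subgroup of $PGL(2,\R)$. We use only the discreteness of $\OO$ in $K\otimes\R$, which is available in every degree and signature.
\end{remark}

\subsection{Organization}
The estimates on $\PP$ and on weights are in \S\ref{sec:geometry}, and Theorem \ref{thm:main} is proved in \S\ref{sec:mainproof}. In \S\ref{sec:integral} we turn to Gauss maps. We show in \S\ref{sec:chains} that, in class number one, any two points of $K$ are joined by an increasing chain of Farey neighbors. We construct the maps in \S\ref{sec:partition}, and prove Theorem \ref{thm:gauss} and Corollary \ref{cor:integral} in \S\ref{sec:gaussproof}. Non-real fields are discussed in \S\ref{sec:complex}.

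\section{Geometry of integers with small conjugates}\label{sec:geometry}

All of the above statements are classical for $K=\Q$, so from now on we assume $d\ge2$.

Suppose $K$ has $r_1$ real and $r_2$ complex places. Then $\OO$ is a lattice of covolume $2^{-r_2}|\Delta|^{1/2}$ in $K\otimes\R=\R^{r_1}\times\CC^{r_2}$. Consequently, there are only finitely many $\alpha\in\OO$ with $|\alpha|$ and $\size\alpha$ below given bounds. In particular, $\PP$ meets each bounded interval in a finite set; it is a model set in the sense of Meyer \cite{Meyer}. Since a non-zero integer has norm at least $1$ in absolute value, we also have
\begin{equation}\label{eq:norm}
|\alpha|\ge\size\alpha^{1-d}\qquad(\alpha\in\OO\setminus\{0\}).
\end{equation}
Thus non-zero elements of $\PP$ have absolute value at least $1$, and distinct elements of $\PP$ are at least $2^{1-d}=2\delta$ apart.

We will need the following form of Dirichlet's approximation theorem. Set $\kappa=2|\Delta|$.

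\begin{lemma}\label{lemma:dirichlet}
For every $x\in\R$ and $Q>\kappa$, there are $p,q\in\PP$ with $1\le q\le Q$ and $|qx-p|<\kappa/Q$.
\end{lemma}

\begin{proof}
In $(K\otimes\R)^2$, consider the set of $(p,q)$ satisfying $|q|\le Q$ and $|qx-p|<\kappa/Q$ at the given real place, and $|p|,|q|\le1$ at all other places. It is convex and symmetric, and its volume is
\[
4\kappa\,(2^{r_1-1}\pi^{r_2})^2=4^{r_1}\pi^{2r_2}\kappa>4^{r_1+r_2}|\Delta|.
\]
The right-hand side is $2^{2d}$ times the covolume of $\OO^2$. By Minkowski's theorem, the set contains a non-zero $(p,q)\in\OO^2$, and then $p,q\in\PP$. If $q=0$, then $0<|p|<1$, contrary to \eqref{eq:norm}. Hence $|q|\ge1$, and we change both signs if necessary.
\end{proof}

The next lemma describes the effect of a M\"obius transformation on weights.

\begin{lemma}\label{lemma:weight}
Let $v=(r,s)\in\OO^2$ with $s\ne0$, and let $x=r/s$. Then $h(v)\ge1$. If the entries of $g=\begin{pmatrix}a&b\\c&e\end{pmatrix}$ lie in $\OO$ and satisfy $\size a,\size b,\size c,\size e\le\rho$, then
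\[
h(gv)\le(2\rho)^{d-1}\,|cx+e|\,h(v).
\]
\end{lemma}

\begin{proof}
We have $h(v)\ge|N(s)|\ge1$. The second coordinate of $gv$ is $(cx+e)s$. For each $\sigma\in\Sigma$, both coordinates of $\sigma(gv)$ are at most $2\rho\max(|\sigma r|,|\sigma s|)$ in absolute value.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:mainproof}

We split Theorem \ref{thm:main} into two lemmas. The first shows that the Pisot CF represents all real numbers.

\begin{lemma}\label{lemma:converge}
The rounding function is a well-defined step function with denominators in $\PP\cap[1,2^{d+1}|\Delta|]$, and every $x\in\R$ is the value of its Pisot CF.
\end{lemma}

\begin{proof}
Lemma \ref{lemma:dirichlet} with $Q=\kappa/\delta=2^{d+1}|\Delta|$ gives a solution of \eqref{eq:round} with $q$ in the finite set $\PP\cap[1,Q]$. So there is a least $q$. The corresponding $p$ is unique, because a half-open interval of length $2\delta$ contains at most one element of $\PP$. On a bounded interval of $x$, only finitely many pairs $(p,q)$ are relevant, and each of them satisfies \eqref{eq:round} on an interval. Hence $[\,\cdot\,]$ is a step function.

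Since $q\ge1$, we have $|x_n-a_n|\le\delta\le1/4$. For $n\ge1$ it follows that $|x_n|\ge4$ and $|a_n|\ge15/4$. The map $f_n(y)=1/(a_n+y)$ therefore sends $[-1/2,1/2]$ into itself, with $|f_n'|\le1/9$ there. Now
\[
x=a_0+f_1\circ\cdots\circ f_n(x_n-a_n),
\]
while the $n$th convergent is $a_0+f_1\circ\cdots\circ f_n(0)$. These two numbers are equal if the expansion stops at $a_n$, and in any case they differ by at most $9^{-n}$.
\end{proof}

In particular, distinct real numbers have distinct expansions. The second lemma identifies the finite ones.

\begin{lemma}\label{lemma:finite}
The Pisot CF of $x$ is finite if and only if $x\in K$. If $x=r/s$ with $r,s\in\OO$ and $a_n$ is defined, then $n\le\log_2h(r,s)$.
\end{lemma}

\begin{proof}
The partial quotients lie in $K$, so a finite expansion has its value in $K$.

Conversely, let $x=r/s$ and $v_0=(r,s)$. Suppose that $x_n$ is the ratio of the coordinates of $v_n\in\OO^2$, and let $p,q\in\PP$ be the pair that defines $[x_n]$. Put
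\[
v_{n+1}=\begin{pmatrix}0&q\\q&-p\end{pmatrix}v_n.
\]
If $x_n\ne a_n$, the second coordinate of $v_{n+1}$ is non-zero, and the ratio of its coordinates is $q/(qx_n-p)=x_{n+1}$. Lemma \ref{lemma:weight} with $\rho=1$ gives
\[
h(v_{n+1})\le2^{d-1}\delta\,h(v_n)=\tfrac12h(v_n).
\]
So $1\le h(v_n)\le2^{-n}h(r,s)$ whenever $x_n$ is defined, as desired.
\end{proof}

\section{Gauss maps and integral partial quotients}\label{sec:integral}

For a unimodular Gauss map, we must cut $[0,\infty)$ into intervals whose endpoints are Farey neighbors over $\OO$, while keeping the conjugates bounded. We first show that any one interval with endpoints in $K$ can be cut in this way. We then arrange that only finitely many patterns of cutting are needed.

\subsection{Increasing chains}\label{sec:chains}
In this subsection, $K$ has class number one.

Two points of $K\cup\{\infty\}$ are \emph{neighbors} if they can be written as $p/q$ and $p'/q'$, where $(p,q),(p',q')$ is a basis of $\OO^2$. The group $GL(2,\OO)$ preserves this relation and acts transitively on $K\cup\{\infty\}$. The neighbors of $\infty$ are the elements of $\OO$. A \emph{chain} from $a$ to $b$ is a finite increasing sequence that begins at $a$, ends at $b$, and has consecutive terms that are neighbors. More generally, we call an arc of the circle $\R\cup\{\infty\}$ \emph{linked} if it can be cut into finitely many arcs, each with neighbors as its endpoints. This property is also preserved by $GL(2,\OO)$.

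\begin{prop}\label{prop:chains}
For any $a<b$ in $K$, there is a chain from $a$ to $b$.
\end{prop}

Without the word ``increasing'', this would follow from Vaserstein's theorem. Most of the work is in the case $a,b\in\OO$, so we study the set
\[
S=\{t\in\OO:t>0\text{ and there is a chain from }0\text{ to }t\}.
\]
It contains $1$. Translating and scaling chains shows that it is closed under addition and under multiplication by positive units.

To find more elements of $S$, we use auxiliary primes at which a unit has a prescribed residue, as is often done for division chains (cf.~\cite{CookeWeinberger}). Fix a positive unit $\epsilon$ that is not a square in $K$. Call a prime element $\pi\in\OO$ \emph{inert} if $\pi>0$, $\pi\nmid2$, and $\epsilon$ is not a square modulo $\pi$.

\begin{lemma}\label{lemma:inert}
If $\pi$ is inert and $c$ is a product, possibly empty, of non-associate positive primes dividing $2$, then $c\pi\in S$.
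\end{lemma}

\begin{proof}
Let $k=(|N(\pi)|-1)/2$, and let $n$ be the order of $(\OO/c\OO)^\times$, which is odd. The positive unit $u=\epsilon^{kn}$ satisfies $u\equiv-1\pmod\pi$ and $u\equiv1\equiv-1\pmod c$. So, with $t=c\pi$, we have $st=1+u$ for some positive $s\in\OO$. Then $0<1/s<t$ is a chain.
\end{proof}

We will use two standard facts from class field theory \cite[Chs.~VI, VII]{Neukirch}. Let $V$ be the set of real places of $K$ other than the given one, and for an integer $m\ge1$ let
\[
G_m=(\OO/m\OO)^\times\times\{\pm1\}^V.
\]
Each positive element of $\OO$ prime to $m$ has a class in $G_m$, given by its residue and its signs.
\begin{enumerate}
\item By Dirichlet's theorem for narrow ray classes, each class in $G_m$ contains a positive prime element.
\item By reciprocity for $K(\sqrt\epsilon)/K$, there is an even integer $f$ such that, whenever $f\mid m$, a positive prime $\pi\nmid m$ is inert exactly when $\chi(\pi)=-1$, for a certain character $\chi:G_m\to\{\pm1\}$.
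\end{enumerate}
The character $\chi$ is non-trivial, since infinitely many prime ideals are inert in $K(\sqrt\epsilon)$ and each of them has a positive generator.

\begin{lemma}\label{lemma:generate}
The set $S$ generates the additive group $\OO$.
\end{lemma}

\begin{proof}
Otherwise there are a prime number $\ell$ and a non-zero homomorphism $\phi:\OO\to\Z/\ell\Z$ that vanishes on $S$. View $\phi$ as a linear functional on $A=\OO/\ell\OO$, and let $J$ be the nilradical of $A$, so that $A/J$ is a product of finite fields.

Let $C\subset A^\times$ be the image of $\{\chi=-1\}$ under the surjection $G_{\ell f}\to A^\times$. It is either all of $A^\times$ or the complement of a subgroup of index two. Its elements are residues of inert primes, so $\phi$ vanishes on $C\cup\{1\}$. Thus $\phi$ vanishes on more than half of $A^\times$.

The set $A^\times$ is a union of cosets of $J$. If $\phi(J)\ne0$, then $\phi$ vanishes on exactly a proportion $1/\ell\le1/2$ of each coset, which is impossible. So $\phi$ descends to $A/J$, and it is non-zero on one of the fields $\mathbb F$ in this product. When the other coordinates are fixed, $\phi$ vanishes for at most $|\mathbb F|/\ell$ of the $|\mathbb F|-1$ non-zero values of the coordinate in $\mathbb F$. For $\ell\ge3$ this is at most half of them. We conclude that $\ell=2$.

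Now $(A/J)^\times$ has odd order, so $C$ maps onto it. Every element of $A/J$ is a unit times the residue of some $c$ as in Lemma \ref{lemma:inert}. That lemma then shows that $S$ maps onto $A/J$. Hence $\phi=0$, a contradiction.
\end{proof}

Write $K\otimes\R=\R\times\prod_wK_w$, where $w$ runs over the archimedean places other than the given one, and let $\mathbf e=(1,0,\ldots,0)$. By Dirichlet's unit theorem, for each archimedean place there is a positive unit whose absolute value is greater than $1$ at that place and less than $1$ at all the others. We say that such a unit is \emph{dominant} at that place. Fix a unit $\theta$ that is dominant at the given place. Since $\sigma\theta\ne\theta$ for all $\sigma\in\Sigma$, we have $K=\Q(\theta)$.

\begin{lemma}\label{lemma:cone}
The vector $\mathbf e$ is interior to the convex cone spanned by a finite subset of $S$.
\end{lemma}

\begin{proof}
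Let $\Gamma$ be the convex cone spanned by $S$. We claim that its closure $\overline\Gamma$ contains each subspace $K_w$. Let $\eta$ be a positive unit that is dominant at $w$.

Suppose $w$ is real. For $t\in S$, the vectors $|\eta_w|^{-2n}\cdot t\eta^{2n}\in\Gamma$ converge to $t_w\in K_w$. Taking $t=1$ gives the positive half of $K_w$. Both $\chi$ and the sign at $w$ are non-trivial characters of $G_f$, and a group is never the union of two proper subgroups. So there is an inert prime that is negative at $w$, and this gives the negative half.

Suppose $w$ is complex. Then $\theta_w\notin\R$, because $\theta$ generates $K$. If $\eta_w\in\R$, we replace $\eta$ by $\eta^k\theta$ for a large $k$. We may therefore assume that $\zeta=\eta_w/|\eta_w|$ is not real. The vectors $|\eta_w|^{-n}\cdot\eta^n\in\Gamma$ accumulate at every power of $\zeta$ in $K_w$, and these powers span $K_w$ as a convex cone. This proves the claim.

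Since $1\in S$, it follows that $\overline\Gamma$ contains the half-space where the first coordinate is non-negative. A convex set has the same interior as its closure, so $\mathbf e$ is interior to $\Gamma$. Surround $\mathbf e$ by a simplex with vertices in $\Gamma$. These vertices involve only finitely many elements of $S$.
\end{proof}

\begin{lemma}\label{lemma:integers}
For any $a<b$ in $\OO$, there is a chain from $a$ to $b$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lemma:generate} and \ref{lemma:cone}, there are $s_1,\ldots,s_k\in S$ that generate $\OO$ as a group and span a cone $\Gamma_0$ with $\mathbf e$ in its interior. We now use a standard argument on finitely generated semigroups. Each $y\in\OO\cap\Gamma_0$ is a non-negative integer combination of the $s_j$ plus an element of the finite set $\OO\cap\sum_j[0,1)s_j$. Each element of this finite set is an integer combination of the $s_j$. So, for a large integer $M$, the element $z=M(s_1+\cdots+s_k)$ satisfies
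\[
z+(\OO\cap\Gamma_0)\subset S.
\]

Let $t=b-a$. As $n\to\infty$, the direction of $t\theta^n-z$ in $K\otimes\R$ tends to that of $\mathbf e$. Hence $t\theta^n\in S$ for large $n$, and so $t\in S$. Translating by $a$ finishes the proof.
\end{proof}

We can now pass from $\OO$ to $K$. We use Vaserstein's theorem \cite{Vaserstein} (see also \cite{Liehl}), which states that $SL(2,\OO)$ is generated by elementary matrices when $\OO$ has infinitely many units.

\begin{proof}[Proof of Proposition \ref{prop:chains}]
We first show that every $y\in K$ has a finite CF with partial quotients in $\OO$ and with all complete quotients after the initial one greater than $3$ in absolute value.

Write $y=r_{-1}/r_0$, where $(r_{-1},r_0)$ is the first column of a matrix in $SL(2,\OO)$. Elementary matrices are products of matrices $\left(\begin{smallmatrix}e&1\\1&0\end{smallmatrix}\right)$ with $e\in\OO$. Vaserstein's theorem therefore gives a sequence of divisions $r_{i-1}=e_ir_i+r_{i+1}$ in $\OO$ that reaches the remainder $0$. Stopping at the first such remainder, we have $r_0,\ldots,r_n\ne0$ and $r_{n+1}=0$.

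Let $k$ be the order of $\theta$ modulo $r_0\cdots r_n$. For $1\le i\le n$, replace $r_i$ by $\theta^{-km_i}r_i$ with $m_i$ a positive integer. This preserves each of the relations $r_i\mid r_{i-1}-r_{i+1}$. Choosing $m_1,m_2,\ldots$ in turn, we can also arrange that $|r_i|<|r_{i-1}|/3$ for $1\le i\le n$. With the new remainders and quotients, the numbers $y_i=r_{i-1}/r_i$ satisfy
\[
y_0=y,\qquad y_i=e_i+1/y_{i+1}\quad(i<n),\qquad y_n\in\OO,\qquad|y_i|>3\quad(i\ge1).
\]

Next, we prove the following statement by induction on $n$:
\begin{itemize}
\item[$(*)$] If $t\in\OO$ and $|t-y|\ge2$, then the interval between $t$ and $y$ is linked.
\end{itemize}
Note that $(*)$ implies that both arcs from $y$ to $\infty$ are linked, since each $t\in\OO$ is a neighbor of $\infty$. For $n=0$, the statement is Lemma \ref{lemma:integers}. For $n\ge1$, we may assume that $y_1>3$ by changing all signs. By induction, $[1,y_1]$ and $[y_1,\infty]$ are linked. Applying $z\mapsto e_0+1/z$, we find that $[y,e_0+1]$ and $[e_0,y]$ are linked. If $|t-y|\ge2$, then $t<e_0$ or $t>e_0+1$, and the remaining interval $[t,e_0]$ or $[e_0+1,t]$ is linked by Lemma \ref{lemma:integers}. This proves $(*)$.

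Finally, choose $g\in GL(2,\OO)$ with $g(a)=\infty$. Then $g[a,b]$ is one of the two arcs from $g(b)$ to $\infty$. It is linked, and hence so is $[a,b]$.
\end{proof}

\subsection{Partitions with bounded conjugates}\label{sec:partition}
We now drop the assumption on the class number. The point of the next lemma is that $\rho$ does not depend on $Q$.

\begin{lemma}\label{lemma:partition}
There is a constant $\rho\ge1$, depending only on $K$, such that for every $Q>\kappa$ there is a Gauss map of finite type with the following properties:
\begin{enumerate}
\item $\size{p_i},\size{q_i},\size{p_i'},\size{q_i'}\le\rho$,
\item $\rho^{-1}\le u_i\le\rho$,
\item $\max(q_i,q_i')\ge Q/\rho$,
\item $c_{i+1}-c_i\le2$, and every non-negative element of $\PP$ is one of the $c_i$.
\end{enumerate}
If $K$ has class number one, the map can be taken to be unimodular.
\end{lemma}

\begin{proof}
For $p,q\in\PP$ with $1\le q\le Q$, consider the open interval $\{x:|qx-p|<\kappa/Q\}$, which is centered at $p/q$ and determines the pair $(p,q)$. By Lemma \ref{lemma:dirichlet}, these intervals form a locally finite cover of $\R$. Keep only those that are maximal under inclusion. They still cover $\R$. They include all the intervals with $q=1$, since these have the greatest possible length.

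Order the remaining intervals by their centers. Since none contains another, both endpoints increase along this order, and so consecutive intervals overlap. If $p/q<p'/q'$ are consecutive centers, then
\[
\frac{p'}{q'}-\frac pq<\frac\kappa Q\Big(\frac1q+\frac1{q'}\Big)<2.
\]
The determinant $D=p'q-pq'$ is positive and has $\size D\le2$. Using \eqref{eq:norm}, we obtain
\begin{equation}\label{eq:det}
2^{1-d}\le D<\frac{\kappa(q+q')}Q\le2\kappa.
\end{equation}
So $D$ lies in a finite set that does not depend on $Q$, and $\max(q,q')\ge2^{-d}Q/\kappa$. Taking the non-negative centers as the $c_i$, with these representations, proves the first assertion.

Suppose now that $K$ has class number one. For each pair of consecutive centers, let $B$ be the matrix with columns $(p,q)$ and $(p',q')$, and let $\Lambda=B^{-1}\OO^2$. Then $\OO^2\subset\Lambda\subset D^{-1}\OO^2$. Hence only finitely many modules $\Lambda$ occur, even as $Q$ varies.

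For each such $\Lambda$, fix one matrix $B_0$ that gives rise to it. Join the two corresponding centers by a chain, using Proposition \ref{prop:chains}. Write each term of the chain as a ratio of coprime integers with positive denominator, and apply $B_0^{-1}$ to the resulting vectors. We obtain vectors
\[
z_j=(\lambda_j,\mu_j)\in\Lambda,\qquad0\le j\le m,
\]
with non-negative coordinates, such that $\mu_j/\lambda_j$ increases from $0$ to $\infty$, and each pair $z_j,z_{j+1}$ is a basis of $\Lambda$. These finitely many lists are chosen once, independently of $Q$.

Now cut the interval between any two consecutive non-negative centers using the vectors
\[
Bz_j=\lambda_j(p,q)+\mu_j(p',q'),
\]
where $z_j$ is the list attached to $B^{-1}\OO^2$. Consecutive vectors form bases of $\OO^2$, their denominators are positive, and their ratios increase from $p/q$ to $p'/q'$. This defines a unimodular Gauss map of finite type, which still satisfies (4).

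Property (1) holds for a larger $\rho$, since the $\lambda_j$ and $\mu_j$ come from a fixed finite set. The determinants $D(\lambda_j\mu_{j+1}-\lambda_{j+1}\mu_j)$ also come from a fixed finite set, which gives (2). Finally, $\lambda_j>0$ and $\mu_{j+1}>0$ for $j<m$. The larger of the denominators of $Bz_j$ and $Bz_{j+1}$ is therefore at least $\max(\lambda_jq,\mu_{j+1}q')$, and (3) follows from the bound on $\max(q,q')$.
\end{proof}

\subsection{Finite expansions}\label{sec:gaussproof}
A single application of a Gauss map need not reduce the weight. As for the regular CF, we obtain a uniform estimate by taking two steps at a time.

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Let $T$ be given by Lemma \ref{lemma:partition}, with
\[
Q>\max\big(\kappa,\;2(2\rho)^{2d-2}\rho^{d+3}\big),
\]
and take it to be unimodular if the class number is one. For $x\in[c_i,c_{i+1})$, put $\alpha(x)=q_ix-p_i\ge0$ and $\beta(x)=p_i'-q_i'x>0$. Then $T=\beta/\alpha$, and
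\[
q_i'\alpha(x)+q_i\beta(x)=u_i,\qquad p_i'\alpha(x)+p_i\beta(x)=u_ix.
\]
All terms here are non-negative, and $p_i',q_i'\ge\rho^{1-d}$ by \eqref{eq:norm}. It follows that
\[
\alpha(x)\le\rho^d\min(1,x),\qquad\min(\alpha(x),\beta(x))\le\frac{u_i}{\max(q_i,q_i')}\le\frac{\rho^2}Q.
\]
Applying the first inequality at $Tx$ and the second at $x$, we find that
\begin{equation}\label{eq:twostep}
\alpha(x)\,\alpha(Tx)\le\rho^d\min(\alpha(x),\beta(x))\le\rho^{d+2}/Q
\end{equation}
whenever $Tx$ is defined.

We first prove (2). The branch of $T$ at $x$ is given by the matrix $\begin{pmatrix}-q_i'&p_i'\\q_i&-p_i\end{pmatrix}$. By Lemma \ref{lemma:weight} and \eqref{eq:twostep}, two consecutive branches multiply the weight by at most
\[
(2\rho)^{2d-2}\rho^{d+2}/Q\le1/2.
\]
If $x=r/s\in K$ and $T^{2n}x$ is defined, we therefore have $1\le2^{-n}h(r,s)$. So $x$ has finitely many digits. The converse holds because the $c_i$ and the entries of the branches lie in $K$.

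For (1), consider the inverse branches
\[
g_i(y)=\frac{p_iy+p_i'}{q_iy+q_i'}.
\]
Each $g_i$ is a decreasing bijection from $[0,\infty]$ onto $[c_i,c_{i+1}]$. Since $|T'|=u_i/\alpha^2$, the estimate \eqref{eq:twostep} gives $|(T^2)'|\ge(Q/\rho^{d+3})^2\ge4$. For any digits $i_0,\ldots,i_n$, the interval
\begin{equation}\label{eq:cylinder}
I_n=g_{i_0}\cdots g_{i_n}[0,\infty]
\end{equation}
thus has length at most $2\cdot4^{-\lfloor n/2\rfloor}$. It contains every point whose digits begin in this way.

Given an infinite sequence, let $y_k$ be the unique point in $\bigcap_ng_{i_k}\cdots g_{i_n}[0,\infty]$. Then $y_k=g_{i_k}(y_{k+1})$. Each $y_{k+1}$ is finite, so each $y_k$ is positive. It follows that $c_{i_k}<y_k<c_{i_k+1}$ and $Ty_k=y_{k+1}$ for all $k$. Hence $y_0$ is the unique point with the given digits.

A point with the finite sequence of digits $i_0,\ldots,i_n$ must equal $g_{i_0}\cdots g_{i_{n-1}}(c_{i_n})$. If $n\ge1$, then $i_n\ne0$, because $T$ takes positive values. Conversely, under this restriction the point does have the given digits, since each $g_i$ maps $(0,\infty)$ into $(c_i,c_{i+1})$. This proves (1).

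It remains to see that the class number condition is necessary. If a unimodular Gauss map satisfies (2), then every non-negative element of $K$ is the image of $\infty$ under a matrix in $GL(2,\OO)$. So every $r/s\in K$ equals $p/q$ for some $p,q$ with $p\OO+q\OO=\OO$, and then $r\OO+s\OO=(s/q)\OO$. Every ideal of $\OO$ is generated by two elements, so every ideal is principal.
\end{proof}

To extract integral partial quotients, we read a path of neighbors as a sequence of convergents, as in \cite{BHS} for $K=\Q$.

\begin{proof}[Proof of Corollary \ref{cor:integral}]
We may assume $0\le x<1$. Let $i_0,i_1,\ldots$ be the digits of $x$, let $I_n$ be as in \eqref{eq:cylinder}, and set $I_{-1}=[0,\infty]$. Write $l_n$ for the left endpoint of $I_n$.

The digit $i=i_n$ gives a chain from $l_{n-1}$ to $l_n$, as follows. Let $G=g_{i_0}\cdots g_{i_{n-1}}$, which lies in $GL(2,\OO)$ and satisfies $I_{n-1}=G[0,\infty]$ and $I_n=G[c_i,c_{i+1}]$. If $G$ is increasing, take the image of $c_0,c_1,\ldots,c_i$ under $G$. If $G$ is decreasing, take the image of $\infty,c_k,c_{k-1},\ldots,c_{i+1}$, where $k>i$ is least with $c_k\in\OO$. Such a $k$ exists by Lemma \ref{lemma:partition}(4), since $\PP$ contains the powers $\theta,\theta^2,\ldots$.

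Concatenate these chains. If $x\in K$ has last digit $i_n$, then $x$ is an endpoint of $I_n$. The two endpoints are neighbors, so appending $x$ if necessary gives a chain from $0$ to $x$. If $x\notin K$, then $l_n<x$ and $l_n\to x$, so we obtain an infinite increasing sequence of neighbors that converges to $x$.

Write the terms as ratios $A_n/B_n$ of coprime integers with $B_n>0$, starting with $(A_0,B_0)=(0,1)$, and set $(A_{-1},B_{-1})=(-1,0)$. Each $A_nB_{n-1}-A_{n-1}B_n$ is a positive unit. Rescaling the vectors in turn, we make all of these units equal to $1$. Then, for $n\ge1$,
\[
(A_n,B_n)=b_n(A_{n-1},B_{n-1})-(A_{n-2},B_{n-2})
\]
with $b_n\in\OO$, and $b_n=(B_n+B_{n-2})/B_{n-1}>0$. This is the recurrence for the convergents of \eqref{eq:integral}.
\end{proof}

\section{A note on complex number fields}\label{sec:complex}

The Pisot CF does not depend on the ordering of $\R$ in an essential way. Let $K\subset\CC$ be a number field of degree $d$ that is not contained in $\R$. Let $\Sigma$ now consist of the $d-2$ embeddings other than the inclusion and its complex conjugate, and define $\PP$ and $\delta$ as before. List the non-zero elements of $\PP$ in order of non-decreasing modulus. For $x\in\CC$, set $[x]=p/q$, where $q$ is the first element of the list for which some $p\in\PP$ satisfies $|qx-p|<\delta$.

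\begin{prop}
This rounding function is well defined and uses finitely many denominators. The resulting CF of any $x\in\CC$ has value $x$, and it is finite if and only if $x\in K$.
\end{prop}

\begin{proof}
The inequality \eqref{eq:norm} becomes $|\alpha|^2\prod_{\sigma\in\Sigma}|\sigma\alpha|\ge1$. So non-zero elements of $\PP$ have modulus at least $1$, and distinct elements are at least $2^{1-d/2}\ge2\delta$ apart. This makes $p$ unique for a given $q$.

Consider the body given by $|q|\le Q$ and $|qx-p|<\delta$ at the given place, and by $|p|,|q|\le1$ at the others. Its volume is $Q^2$ times a positive constant that does not depend on $x$. As in Lemma \ref{lemma:dirichlet}, for some $Q$ depending only on $K$, every $x$ has a denominator with $1\le|q|\le Q$.

The convergence argument of Lemma \ref{lemma:converge} applies with the disk $|y|\le1/2$ in place of the interval. Finally, the weight $|s|^2\prod_{\sigma\in\Sigma}\max(|\sigma r|,|\sigma s|)$ is at least $|N(s)|$, and each step multiplies it by at most $2^{d-2}\delta^2<1/2$. We conclude as in Lemma \ref{lemma:finite}.
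\end{proof}

\begin{thebibliography}{99}

\bibitem{ArnouxSchmidt} P.~Arnoux and T.~A. Schmidt, \emph{Veech surfaces with nonperiodic directions in the trace field}, J. Mod. Dyn. 3 (2009), 611--629.

\bibitem{BHS} A.~F. Beardon, M.~Hockman and I.~Short, \emph{Geodesic continued fractions}, Michigan Math. J. 61 (2012), 133--150.

\bibitem{Bernat} J.~Bernat, \emph{Continued fractions and numeration in the Fibonacci base}, Discrete Math. 306 (2006), 2828--2850.

\bibitem{CCMT} L.~Capuano, S.~Checcoli, M.~Mula and L.~Terracini, \emph{On $\mathfrak P$-adic continued fractions with extraneous denominators: some explicit finiteness results}, preprint (2023).

\bibitem{CMT} L.~Capuano, N.~Murru and L.~Terracini, \emph{On the finiteness of $\mathfrak P$-adic continued fractions for number fields}, Bull. Soc. Math. France 150 (2022); arXiv:2105.12570.

\bibitem{Cooke} G.~Cooke, \emph{A weakening of the Euclidean property for integral domains and applications to algebraic number theory. I}, J. Reine Angew. Math. 282 (1976), 133--156.

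\bibitem{CookeWeinberger} G.~Cooke and P.~J. Weinberger, \emph{On the construction of division chains in algebraic number rings, with applications to $SL_2$}, Comm. Algebra 3 (1975), 481--524.

\bibitem{Leutbecher} A.~Leutbecher, \emph{\"Uber die Heckeschen Gruppen $G(\lambda)$}, Abh. Math. Sem. Univ. Hamburg 31 (1967), 199--205.

\bibitem{Liehl} B.~Liehl, \emph{On the group $SL_2$ over orders of arithmetic type}, J. Reine Angew. Math. 323 (1981), 153--171.

\bibitem{LV} A.~Lukyanenko and J.~Vandehey, \emph{A geometric proof of Lagrange's theorem for continued fractions}, arXiv:2603.12425 (2026).

\bibitem{Martin} D.~E. Martin, \emph{Continued fractions over non-Euclidean imaginary quadratic rings}, J. Number Theory 243 (2023), 688--714.

\bibitem{MVV} Z.~Mas\'akov\'a, T.~V\'avra and F.~Veneziano, \emph{Finiteness and periodicity of continued fractions over quadratic number fields}, Bull. Soc. Math. France 150 (2022); arXiv:1911.07670.

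\bibitem{McMullen} C.~T. McMullen, \emph{Teichm\"uller geodesics of infinite complexity}, Acta Math. 191 (2003), 191--223.

\bibitem{Meyer} Y.~Meyer, \emph{Algebraic numbers and harmonic analysis}, North-Holland, 1972.

\bibitem{Neukirch} J.~Neukirch, \emph{Algebraic number theory}, Springer, 1999.

\bibitem{Panti} G.~Panti, \emph{Decreasing height along continued fractions}, Ergodic Theory Dynam. Systems 40 (2020), 763--788.

\bibitem{Rosen54} D.~Rosen, \emph{A class of continued fractions associated with certain properly discontinuous groups}, Duke Math. J. 21 (1954), 549--563.

\bibitem{Rosen77} D.~Rosen, \emph{Continued fractions in algebraic number fields}, Amer. Math. Monthly 84 (1977), 37--39.

\bibitem{Schmidt} K.~Schmidt, \emph{On periodic expansions of Pisot numbers and Salem numbers}, Bull. London Math. Soc. 12 (1980), 269--278.

\bibitem{Vaserstein} L.~N. Vaserstein, \emph{On the group $SL_2$ over Dedekind rings of arithmetic type}, Mat. Sb. 89 (1972), 313--322.

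\end{thebibliography}

\end{document}
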